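\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{res}[thm]{Remarks}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\B{\mathcal{B}}
\def\N{\mathcal{N}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1.} {\it #2.}}

\title[Localization of blow-up in quasilinear systems]{Sharp conditions for localization of blow-up in quasilinear reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B44; 35K65. Secondary: 35B51; 35K45; 35K57}
\keywords{Porous medium systems, localization, single-point blow-up, regional blow-up, global blow-up.}

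\begin{document}

\begin{abstract}
We determine when blow-up is localized for the system
$$u_t-d_1\Delta u^m=v^p,\qquad v_t-d_2\Delta v^k=u^q$$
in $\R^n$, with compactly supported nonnegative data, $m,k,p,q\ge1$ and $pq>1$. Label the components so that $(p+1)(m-1)\ge(q+1)(k-1)$, and let $r=p(q+1)/(p+1)$. We prove that:

(i) if $m\le r$, blow-up is localized in every dimension, and for $m<r$ it takes place in the convex hull of the initial support;

(ii) if $n\le2$, blow-up is regional for $m=r$ and global for $m>r$;

(iii) if $m>r$ and $pq\le mk$, blow-up is global in every dimension.

These statements require no symmetry and no information on the blow-up rate. In the remaining range $r<m<pq/k$ the answer depends on the dimension: for large $n$, radially nonincreasing solutions blow up at a single point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and main results}
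This paper is concerned with the Cauchy problem
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
u_t-d_1\Delta u^m=v^p, & x\in\R^n,\ t>0,\\
v_t-d_2\Delta v^k=u^q, & x\in\R^n,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\R^n,
\end{array}
\right.
\end{equation}
where, throughout,
\begin{equation}\label{hyp}
d_1,d_2>0,\qquad m,k,p,q\ge1,\qquad pq>1,\qquad 0\le u_0,v_0\in C_c(\R^n).
\end{equation}
There is a unique maximal nonnegative weak solution $(u,v)$. It is continuous on $\R^n\times[0,T)$ and bounded on $\R^n\times[0,T']$ for each $T'<T$. If $T<\infty$, which happens for all large data (see Proposition~\ref{upper}), then $u+v$ is unbounded.

The \emph{blow-up set} $\B$ consists of the points $x$ such that $u+v$ is unbounded in every neighborhood of $(x,T)$. Blow-up is called \emph{localized} if
$$\sup\,\{u(x,t)+v(x,t);\ |x|\ge R,\ 0\le t<T\}<\infty\quad\hbox{for some $R>0$.}$$
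When $m,k>1$, this is the same as saying that the supports of $u$ and $v$ stay in a fixed ball up to time $T$ (Lemma~\ref{basic}). Blow-up is \emph{regional} if it is localized and $\B$ has nonempty interior, and \emph{global} if $\B=\R^n$.

For the single equation $u_t-\Delta u^m=u^p$ with $m,p>1$, localization is a classical subject, for which we refer to the monograph \cite{SGKM}. In every dimension, blow-up is localized for $p>m$, regional for $p=m$ and global for $p<m$. Localization was proved by Galaktionov \cite{Ga} for $n=1$. For higher dimensions, see \cite{MS,Gui,CPE} and the work of Gui and Kang \cite{GuK} on general compactly supported data.

The study of system (\ref{sys}), and of localization for it, goes back to Galaktionov, Kurdyumov and Samarskii \cite{GKS1,GKS2}; see also \cite[Chapter~VII]{SGKM}, and \cite{QL} for Fujita-type results. In a bounded domain, the curve $pq=mk$ separates global existence from blow-up. For the Cauchy problem, the method of stationary states provides lower bounds, and hence sufficient conditions for the \emph{absence} of localization, notably $pq<mk$ (see \cite{GKS2,GKS3,GP,SGKM}). To our knowledge, localization itself has not been proved for any $(m,k)\ne(1,1)$, apart from cases which reduce to a single equation. Intersection comparison and energy arguments, which are the usual tools for a single equation, are not available here.

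More is known in the semilinear case $m=k=1$. Single-point blow-up of radially nonincreasing solutions was obtained by Friedman and Giga \cite{FG} for $n=1$, $p=q$, $d_1=d_2$, and by Souplet \cite{So} for type~I solutions with $d_1=d_2$. Mahmoudi, Souplet and Tayachi \cite{MST} proved it for all $p,q>1$ and $d_1,d_2>0$. For nonradial type~I solutions, see \cite{FIM}.

Our aim is to decide for which exponents blow-up in (\ref{sys}) is localized. After exchanging the two equations if necessary, we shall always assume that
\begin{equation}\label{order}
(p+1)(m-1)\ge(q+1)(k-1).
\end{equation}
We put
$$r=\frac{p(q+1)}{p+1},\qquad \alpha=\frac{p+1}{pq-1},\qquad \beta=\frac{q+1}{pq-1}.$$
The scalar case suggests that the threshold should be $pq=mk$. It turns out that the relevant condition is $m\le r$, which is strictly stronger than $pq\ge mk$ unless (\ref{order}) is an equality.

\begin{thm}\label{T1}
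Let $n\ge1$, assume (\ref{hyp}), (\ref{order}) and $T<\infty$.

(i) If $m<r$, then blow-up is localized and $\B$ is contained in the convex hull of $\operatorname{supp}(u_0+v_0)$. If moreover $u_0,v_0$ are radially symmetric and nonincreasing, then $\B=\{0\}$.

(ii) If $m=r$, then blow-up is localized.
\end{thm}

The next theorem shows that both assertions are sharp.

\begin{thm}\label{T2}
Assume (\ref{hyp}), (\ref{order}), $T<\infty$ and $m\ge r$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $(n-2)pq<nm$;
\item[(b)] $pq\le mk$;
\item[(c)] $\sup_{0<t<T}\bigl[(T-t)^\alpha\|u(t)\|_\infty+(T-t)^\beta\|v(t)\|_\infty\bigr]<\infty$ (type~I blow-up).
\end{itemize}
Then blow-up is regional if $m=r$, and global if $m>r$.
\end{thm}

Condition (a) is automatic for $n\le2$. Some restriction of this kind is necessary, as our third result shows.

\begin{thm}\label{T3}
Assume (\ref{hyp}), (\ref{order}) and $r<m<pq/k$. There exists $n_0$, depending only on $m,k,p,q,d_1,d_2$, with the following property. If $n\ge n_0$, if $u_0,v_0$ are radially symmetric and nonincreasing and if $T<\infty$, then $\B=\{0\}$.
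\end{thm}

The three theorems combine into the following classification.

\begin{cor}
Assume (\ref{hyp}), (\ref{order}) and consider the solutions with $T<\infty$.

(i) For $n\le 2$, a solution is localized if and only if $m\le r$.

(ii) All solutions are localized, in every dimension, if and only if $m\le r$.

(iii) All solutions blow up globally, in every dimension, if and only if $m>r$ and $pq\le mk$.
\end{cor}

\begin{ex}
For the system $u_t-\Delta u^m=v^3$, $v_t-\Delta v=u^3$, we have $r=3$. Blow-up is localized if $m\le3$ and global if $m\ge9$. If $3<m<9$, it is global for $n<18/(9-m)$, while radially nonincreasing solutions blow up only at the origin for large $n$.
\end{ex}

\begin{res}
(i) For $m=k=1$ and $p,q>1$, the radial assertion of Theorem~\ref{T1}(i) is due to \cite{MST}. Theorem~\ref{T2} overlaps with the non-localization results quoted above, in particular for $pq<mk$.

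(ii) We do not determine the dimension at which the transition between Theorems \ref{T2} and \ref{T3} occurs. Nor do we know whether blow-up is always regional when $m=r$ and (a)--(c) all fail.
\end{res}

\subsection{Outline of proof}
Write $\tau=T-t$ and
$$a=1-\alpha(m-1),\qquad b=1-\beta(k-1).$$
At the amplitudes $u\sim\tau^{-\alpha}$, $v\sim\tau^{-\beta}$ of the spatially constant solution, the two components diffuse over distances $\tau^{a/2}$ and $\tau^{b/2}$. Assumption (\ref{order}) reads $a\le b$, and $a$ has the sign of $r-m$. When $a<b$, the system has no scaling invariance, and $v$ does not diffuse at the scale of $u$.

For Theorem~\ref{T1}(i), we use the scheme of \cite{So,MST}. Monotonicity in space gives a local type~I upper bound, as in \cite{MST}. A non-degeneracy criterion in the spirit of \cite{GK} and a reduction to the ODE system then give lower bounds behind a hypothetical blow-up point. In \cite{So,MST} these steps rely on the heat semigroup. Here we proceed as follows.

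(i) The upper bound and the non-degeneracy criterion are derived from explicit sub- and supersolutions. The reduction to the ODE system is made at a scale much larger than both diffusion lengths, where compactness comes from monotonicity alone.

(ii) As in \cite{FM}, the final contradiction comes from the equations satisfied by the derivatives, but we need no auxiliary function. An average of $-\partial_e u$, $-\partial_e v$ is shown to grow faster than $u$, $v$ themselves, which an integration by parts rules out.

(iii) For $m=r$, the same reduction shows that, far from the origin, the solution is almost dominated by the spatially constant one. A barrier then stops the singularity within a finite distance.

(iv) For Theorem~\ref{T2}, localization limits the mass produced by the source $v^p$, through the Aronson--Caffarelli inequality. Symmetrization estimates show that blow-up requires more mass than this.

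(v) For Theorem~\ref{T3}, we prove an upper bound whose constant is independent of $n$. In high dimensions, the diffusion of a steep power of $|x|$ is strong enough to improve this bound, and finitely many improvements yield boundedness away from the origin.

Section~2 collects basic facts. In Section~3 we deduce Theorem~\ref{T1}(i) from a proposition on local type~I behavior, which is established in Sections 4--6. Sections 7, 8 and 9 contain the proofs of Theorems \ref{T1}(ii), \ref{T2} and \ref{T3}.

\section{Basic properties of solutions}

We shall often use the relations
$$p\beta=\alpha+1,\quad q\alpha=\beta+1,\quad \alpha m=\alpha+1-a,\quad \beta k=\beta+1-b,\quad a\le b\le1.$$
Define $A_1,A_2>0$ by $\alpha A_1=A_2^p$ and $\beta A_2=A_1^q$, so that $(A_1\tau^{-\alpha},A_2\tau^{-\beta})$ solves the equations in (\ref{sys}). Set
$$\N=\max\bigl\{(u/A_1)^{1/\alpha},\,(v/A_2)^{1/\beta}\bigr\}.$$
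The letters $c,C$ denote positive constants which may change at each occurrence.

We use the following standard facts (see \cite{DF,GKS1,V3}). Bounded, continuous, nonnegative weak sub- and supersolutions can be compared in a ball, in a half-space or in $\R^n$. This holds for each equation with a given right-hand side, and also for the system, by the weighted $L^1$ contraction estimate and Gronwall's lemma. For $t>0$, the solution is locally H\"older continuous. By Schauder theory, each component is therefore $C^{2,1}$ where it is positive, and $(u,v)$ is smooth where both are positive. In particular, if a positive $C^{2,1}$ function $\overline u$ touches $u$ from above for the first time at an interior point, then
\begin{equation}\label{touch}
\overline u_t-d_1\Delta\overline u^m\le v^p\quad\hbox{at that point,}
\end{equation}
and the analogous statement holds for $v$.

Let $K=\{0\}$ if $u_0,v_0$ are both radially symmetric and nonincreasing, and let $K$ be the convex hull of $\operatorname{supp}(u_0+v_0)$ otherwise. Fix $R_0$ with $\operatorname{supp}(u_0+v_0)\subset B_{R_0}$. For a unit vector $e$, put
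$$H_e=\bigl\{x;\ x\cdot e>\max_{y\in K}y\cdot e\bigr\}.$$

\begin{lem}\label{basic}
Let $T<\infty$ and $0<t<T$.

(i) The functions $u(\cdot,t)$, $v(\cdot,t)$ are nonincreasing in the direction $e$ in $H_e$.

(ii) If $|y|\ge|x|+2R_0$, then $u(y,t)\le u(x,t)$ and $v(y,t)\le v(x,t)$.

(iii) For each $T'<T$, we have $u+v\le C(T')e^{-|x|}$ on $\R^n\times[0,T']$. If $m,k>1$ and blow-up is localized, then the supports of $u,v$ remain in a fixed ball.

(iv) If $x\in H_e$ and $u(x,t)>0$, then $s\mapsto u(x+se,t)$ is not constant on any interval $[0,s_0]$ with $s_0>0$.
\end{lem}

\begin{proof}
(i), (ii) We use Aleksandrov's reflection argument. Let $\lambda\ge\max_{y\in K} y\cdot e$, and let $x^\lambda$ be the mirror image of $x$ in $\{x\cdot e=\lambda\}$. In the half-space $\{x\cdot e>\lambda\}$ we have $u_0(x)\le u_0(x^\lambda)$ and $v_0(x)\le v_0(x^\lambda)$, and these inequalities persist by comparison. This gives (i). It also gives (ii), because the bisecting hyperplane of $x$ and $y$ lies at distance at least $(|y|-|x|)/2\ge R_0$ from the origin.

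(iii) Suppose that $u,v\le M$ on $\{x\cdot e\ge R\}\times[0,T')$, with $R\ge R_0$. Take $\Phi(\xi)=e^\xi$ or, if $m,k>1$, take $\Phi(\xi)=(1+\xi)_+^j$ with $j$ large. For $\xi\le1$, the functions $(\Phi^m)''$, $(\Phi^k)''$, $\Phi^p$, $\Phi^q$ are bounded by $C\Phi'$. Put $w=M\Phi(R+\Lambda t-x\cdot e)$. For $\Lambda$ large, $(w,w)$ is a supersolution where the argument of $\Phi$ is at most $1$, and $w\ge M$ where this argument is nonnegative. Comparing successively on $\{x\cdot e>R+i\}\times[i/\Lambda,(i+1)/\Lambda]$, $i=0,1,\dots$, we get $u,v\le w$ on $\{x\cdot e\ge R\}\times[0,T')$. Both assertions follow.

(iv) Otherwise, let $[0,s_0]$ be the largest such interval; it is bounded by (iii). By (i), the function $W=u^m-u^m(\cdot+s_0e,\cdot)$ is nonnegative in $H_e\times(0,T)$, and $v\ge v(\cdot+s_0e,\cdot)$ there. Hence $W_t\ge md_1u^{m-1}\Delta W-CW$ near $(x,t)$. Since $W(x,t)=0$, the strong maximum principle gives $W(\cdot,t)=0$ near $x$. This contradicts the maximality of $s_0$.
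\end{proof}

By (ii), we have the alternative
\begin{equation}\label{alt}
\hbox{either $\B=\R^n$, or blow-up is localized.}
\end{equation}
In particular $\B\neq\emptyset$, since otherwise the solution would be bounded.

\section{Proof of Theorem~\ref{T1}(i) assuming local type~I behavior}

Sections 4--6 are devoted to the following statement.

\begin{pro}\label{key}
Let $m<r$ and $T<\infty$, and suppose that $\B\not\subset K$. Then there exist a unit vector $e$ and a ball $D\subset H_e$ such that $\N\le C/\tau$ in $D$ for $t$ close to $T$, and
$$\liminf_{t\to T}\,\tau^\alpha\inf_D u(\cdot,t)\ge A_1,\qquad \liminf_{t\to T}\,\tau^\beta\inf_D v(\cdot,t)\ge A_2.$$
\end{pro}

\begin{proof}[Proof of Theorem~\ref{T1}(i)]
In view of (\ref{alt}), it is enough to show that $\B\subset K$. If this fails, let $e$, $D$ be given by Proposition~\ref{key}. For $t$ close to $T$, the solution is positive and smooth in $D$, and the nonnegative functions $w_1=-\partial_eu$, $w_2=-\partial_ev$ satisfy
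$$\partial_tw_1=d_1\Delta(mu^{m-1}w_1)+pv^{p-1}w_2,\qquad \partial_tw_2=d_2\Delta(kv^{k-1}w_2)+qu^{q-1}w_1.$$
Choose $\varphi=(\rho^2-|x-x_*|^2)_+^4$ with support in $D$, and note that $\Delta\varphi\ge-C\varphi$. Define
$$X(t)=\frac{\tau^\alpha}{\alpha A_1}\int w_1\varphi\,dx,\qquad Y(t)=\frac{\tau^\beta}{\beta A_2}\int w_2\varphi\,dx.$$
Since $\int w_1\varphi=\int u\,\partial_e\varphi$ and $\int w_2\varphi=\int v\,\partial_e\varphi$, the functions $X,Y$ are bounded as $t\to T$. Also, $X>0$ by Lemma~\ref{basic}(iv).

Let $\eps=1/(4(\alpha+\beta+1))$. For $t$ close to $T$, we have in $D$
$$u^{m-1}+v^{k-1}\le C\tau^{a-1},\quad v^{p-1}\ge(1-\eps)A_2^{p-1}\tau^{\beta-\alpha-1},\quad u^{q-1}\ge(1-\eps)A_1^{q-1}\tau^{\alpha-\beta-1}.$$
Testing the equations for $w_1,w_2$ with $\varphi$, we therefore obtain
\begin{align*}
\tau X'&\ge-(\alpha+C\tau^a)X+(1-\eps)(\alpha+1)Y,\\
\tau Y'&\ge-(\beta+C\tau^a)Y+(1-\eps)(\beta+1)X.
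\end{align*}
As $a>0$, the positive function $S=X/(\alpha+1)+Y/(\beta+1)$ satisfies
$$\tau S'\ge S-\eps(X+Y)-C\tau^aS\ge S/2$$
near $T$. Thus $S\ge c\tau^{-1/2}$, contradicting the boundedness of $X$ and $Y$.
\end{proof}

\section{Type~I bounds for the infimum over a ball}

In this section $a$ may have any sign. Put
$$z=\frac{|x|^2}{2n},\qquad \omega_Z=\{x;\ z<Z\},$$
so that $\Delta z=1$. This normalization makes the constant in the next lemma independent of $n$, which will matter in Section~9.

\begin{lem}\label{scalar}
There exists $c_0\in(0,1]$, depending only on $m,k,d_1,d_2$, with the following property. Let $(\mu,d)$ be $(m,d_1)$ or $(k,d_2)$, and let $F\ge0$ be a constant. Let $w\ge0$ be continuous on $\overline\omega_Z\times[t_0,t_0+h]$ and satisfy $w_t-d\Delta w^\mu\ge F$ in the interior.

(i) For $0<\theta<1$, we have
$$w\ge c_0\theta^2\min\{Fh,(FZ)^{1/\mu}\}\quad\hbox{on }\omega_{(1-\theta)Z}\times[t_0+\theta h,t_0+h].$$

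(ii) If $w(\cdot,t_0)\ge\lambda>0$ on $\omega_Z$ and $h\lambda^{\mu-1}\le c_0Z$, then $w\ge\lambda/4$ on $\omega_{Z/2}\times[t_0,t_0+h]$.
\end{lem}

\begin{proof}
(i) Let $g=\min\{Fh/2,(FZ/2d)^{1/\mu}\}$ and $\underline w=gh^{-1}(t-t_0)(1-z/Z)^{1/\mu}$. Then $\underline w_t\le F/2$ and $-d\Delta\underline w^\mu\le F/2$, so that $w\ge\underline w$.

(ii) Let $\kappa=\mu d\lambda^{\mu-1}/Z$ and $\underline w=\lambda\bigl(1-z/Z-\kappa(t-t_0)\bigr)_+^{1/\mu}$. Where $\underline w>0$, we have $\underline w_t\le-\kappa\lambda/\mu=d\Delta\underline w^\mu$. Hence $\underline w$ is a weak subsolution and $w\ge\underline w$. It suffices to choose $c_0$ so that $\kappa h\le1/4$.
\end{proof}

\begin{pro}\label{upper}
There exist $C_1,L_1>0$, independent of the solution, such that the following holds. If $0<h\le1$, $0\le t_0\le T-h$ and $D$ is a ball of radius at least $L_1h^{a/2}$, then
$$\inf_Du(\cdot,t_0)\le C_1h^{-\alpha},\qquad \inf_Dv(\cdot,t_0)\le C_1h^{-\beta}.$$
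\end{pro}

Taking $t_0=0$ and $h=1$, we see that $T<1$ whenever $u_0>C_1$ on $\overline B_{L_1}$.

\begin{proof}
We may assume that $D$ is centered at the origin.

\step{1}{A blowing-up subsolution} Let $\sigma=1+1/m$, $\lambda_1\ge1$ and $T_1>0$. For $s=T_1-t\in(0,1]$, set
$$y=\lambda_1^{(1-m)/2}s^{-a/2}x,\qquad \psi=(1-|y|^2)_+,\qquad \underline u=\lambda_1s^{-\alpha}\psi^{\sigma/m},\qquad \underline v=\lambda_2s^{-\beta}\psi^{2q+1}.$$
On $\{\psi>0\}$ we have $|\psi_t|\le|a|/s$, and so
$$s^{\alpha+1}(\underline u_t-d_1\Delta\underline u^m)\le\lambda_1\Bigl[C\psi^{\sigma/m-1}-d_1\sigma\psi^{\sigma-2}\bigl(4(\sigma-1)(1-\psi)-2n\psi\bigr)\Bigr].$$
Since $\sigma/m-1>\sigma-2$, the bracket is negative for small $\psi$. It is therefore at most $C_2\psi^{(2q+1)p}$, with $C_2$ independent of $\lambda_1$. With $\lambda_2=(C_2\lambda_1)^{1/p}$, we get $\underline u_t-d_1\Delta\underline u^m\le\underline v^p$. Next,
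$$s^{\beta+1}(\underline v_t-d_2\Delta\underline v^k)\le C\bigl(\lambda_2+\lambda_2^k\lambda_1^{1-m}s^{b-a}\bigr)\psi^{2q}\le C\bigl(\lambda_1^{1/p}+\lambda_1^{k/p+1-m}\bigr)\psi^{q\sigma/m}.$$
By (\ref{order}) we have $k-1\le p(m-1)$, so both powers of $\lambda_1$ have exponent at most $1/p<q$. Fixing $\lambda_1$ large, we obtain $\underline v_t-d_2\Delta\underline v^k\le\underline u^q$. As $\sigma>1$, the gradients of $\underline u^m$ and $\underline v^k$ vanish on the free boundary. Thus $(\underline u,\underline v)$ is a weak subsolution.

\step{2}{If one component is large, so is the other} Suppose that $u(\cdot,t_0)\ge Mh^{-\alpha}$ on $\omega_Z$, where $Z=Z_0h^a$ and $M,Z_0\ge1$. For $Z_0$ large, depending on $M$, Lemma~\ref{scalar}(ii) gives $u\ge Mh^{-\alpha}/4$ on $\omega_{Z/2}\times[t_0,t_0+h/2]$. Since $Z\ge h^b$, Lemma~\ref{scalar}(i) then gives
$$v(\cdot,t_0+h/2)\ge c\min\bigl\{M^qh^{-\beta},(M^qh^{-\beta-1}Z)^{1/k}\bigr\}\ge cM^{q/k}h^{-\beta}\quad\hbox{on }\omega_{Z/4}.$$
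Choose first $M$ and then $Z_0$ large. At time $t_0+h/2$, the solution lies above the subsolution of Step~1 with $T_1=t_0+3h/4$. This is impossible because $T_1<T$.

If instead $v(\cdot,t_0)\ge Mh^{-\beta}$ on $\omega_Z$, we apply Lemma~\ref{scalar}(ii) to $v$, using $Z\ge Z_0h^b$, and Lemma~\ref{scalar}(i) to $u$, using $Z\ge h^a$. We reach the same contradiction.
\end{proof}

\section{A smallness condition which excludes blow-up}

Here and in Section~7, we use barriers of the form
\begin{equation}\label{form}
\overline u=A_1\Theta^\alpha,\qquad \overline v=\kappa A_2\Theta^\beta,
\end{equation}
where $\Theta(x,t)>0$ and $\kappa\ge1$ is a constant. Put $\delta_1=d_1mA_1^{m-1}$ and $\delta_2=d_2kA_2^{k-1}$. A direct computation gives
$$\overline u_t-d_1\Delta\overline u^m-\overline v^p=\alpha A_1\Theta^{\alpha-1}\mathcal P_1,\qquad \overline v_t-d_2\Delta\overline v^k-\overline u^q=\kappa\beta A_2\Theta^{\beta-1}\mathcal P_2,$$
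where
\begin{equation}\label{P12}
\begin{aligned}
\mathcal P_1&=\Theta_t-\kappa^p\Theta^2-\delta_1\Theta^{1-a}\bigl(\Delta\Theta+(\alpha m-1)|\nabla\Theta|^2/\Theta\bigr),\\
\mathcal P_2&=\Theta_t-\kappa^{-1}\Theta^2-\kappa^{k-1}\delta_2\Theta^{1-b}\bigl(\Delta\Theta+(\beta k-1)|\nabla\Theta|^2/\Theta\bigr).
\end{aligned}
\end{equation}

\begin{pro}\label{nondeg}
Let $m<r$ and $T<\infty$. Suppose that $\N\le M/\tau$ in $B_\rho(x_0)$ for $t$ close to $T$, where $M\ge1$. If $x_0\in\B$, then
$$\sup_{B_\rho(x_0)}\N(\cdot,t)\ge\frac1{16\tau}\quad\hbox{for all $t$ close to $T$.}$$
\end{pro}

\begin{proof}
Translate $x_0$ to the origin. Suppose that the inequality fails at a time $t_1$ for which $\tau_1=T-t_1\le1$ is small. Let $j=8M/a\ge8$ and, for $t_1\le t<T$,
$$\xi=\tau^{-a/4}(|x|-\rho/2)_+,\qquad \mu(t)=\frac{2-\tau/\tau_1}{16\tau_1},\qquad \Theta=\frac{M\xi^j}{\tau}+\mu(t).$$
We have $\N<\Theta$ in $\overline B_\rho$ at $t=t_1$. We also have $\N<\Theta$ wherever $\xi\ge1$, in particular on $\partial B_\rho$ if $\tau_1^{a/4}\le\rho/2$.

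Suppose that $\N=\Theta$ for the first time at some point of $B_\rho\times(t_1,T)$. By (\ref{touch}), either $\mathcal P_1\le0$ or $\mathcal P_2\le0$ at this point, with $\kappa=1$. Now
$$\Theta_t=M(1+2M)\frac{\xi^j}{\tau^2}+\frac1{16\tau_1^2},\qquad \Theta^2\le2M^2\frac{\xi^j}{\tau^2}+\frac1{32\tau_1^2},$$
$$|\Delta\Theta|+|\nabla\Theta|^2/\Theta\le C\tau^{-1-a/2}\xi^{j-2}.$$
At the contact point $\Theta\le M/\tau$, so that $\Theta^{1-a}+\Theta^{1-b}\le C\tau^{a-1}$. By Young's inequality, we get for $i=1,2$
$$\mathcal P_i\ge\frac1{32\tau_1^2}+\frac{\xi^j-C\tau^{a/2}\xi^{j-2}}{\tau^2}\ge\frac1{32\tau_1^2}-C\tau^{aj/4-2}.$$
Here $aj/4=2M\ge2$ and $C$ does not depend on $t_1$. So $\mathcal P_i>0$ if $\tau_1$ is small, which is a contradiction. Hence $\N<\Theta$ in $B_\rho\times[t_1,T)$. In particular $\N\le1/(8\tau_1)$ in $B_{\rho/2}\times[t_1,T)$, and $x_0\notin\B$.
\end{proof}

\section{Reduction to the ODE system and proof of Proposition~\ref{key}}

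The description of the limits in the next lemma corresponds to the classification of entire solutions of the rescaled ODE system in \cite{So}.

\begin{lem}\label{ode}
Let $D$ be a ball and $\Gamma$ a nonempty open cone. Let $L_j\to\infty$ and $\eps_j,\eps_j'\to0$. Let $u_j,v_j\ge0$ be continuous weak solutions of
$$\partial_su_j=\eps_j\Delta u_j^m+v_j^p,\qquad \partial_sv_j=\eps_j'\Delta v_j^k+u_j^q\qquad\hbox{in }D\times(-L_j,0).$$
Assume that they are nonincreasing in all directions of $\Gamma$, and that $u_j\le C|s|^{-\alpha}$, $v_j\le C|s|^{-\beta}$. Then there is a measurable function $\zeta:D\to[0,\infty]$ such that, along a subsequence and for every $s<0$,
$$u_j(\cdot,s)\to A_1(\zeta-s)^{-\alpha},\qquad v_j(\cdot,s)\to A_2(\zeta-s)^{-\beta}\qquad\hbox{in }L^1(D).$$
\end{lem}

\begin{proof}
The cone $\Gamma$ contains a basis of $\R^n$. For fixed $s$, the functions $u_j(\cdot,s)$, $v_j(\cdot,s)$ are therefore bounded in $L^\infty(D)\cap BV_{loc}(D)$, hence relatively compact in $L^1(D)$. By the equations, their integrals against any test function are equi-Lipschitz on compact subsets of $\{s<0\}$. So a subsequence converges in $L^1(D)$ for every $s<0$, to some $(U,V)$.

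The diffusion terms tend to $0$ in the sense of distributions. Hence, for a.e. $x$ and a suitable representative, $U_s=V^p$ and $V_s=U^q$ on $(-\infty,0)$. The first integral $U^{q+1}/(q+1)-V^{p+1}/(p+1)$ tends to $0$ as $s\to-\infty$, so it vanishes identically. This leaves the equation $U_s=cU^{1+1/\alpha}$, of which $A_1|s|^{-\alpha}$ is a solution. Its nonnegative solutions on $(-\infty,0)$ are the functions $A_1(\zeta-s)^{-\alpha}$ with $\zeta\in[0,\infty]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $x_0\in\B\setminus K$. As $K$ is compact and convex, $x_0\in H_e$ for some $e$. There are $\rho>0$ and an open cone $\Gamma\ni e$, with $0\notin\Gamma$, such that $B_{4\rho}(x_0)\subset H_{e'}$ for all unit vectors $e'\in\Gamma$. Choose $\delta\in(0,\rho)$ with $B_{2\delta}(\rho e)\subset\Gamma$, and put $D_i=B_\delta(x_0-i\rho e)$ for $0\le i\le3$. By Lemma~\ref{basic}(i),
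\begin{equation}\label{chain}
\sup_{D_i}u(\cdot,t)\le\inf_{D_{i+1}}u(\cdot,t),\qquad \sup_{D_i}v(\cdot,t)\le\inf_{D_{i+1}}v(\cdot,t),\qquad i=0,1,2.
\end{equation}
Since $a>0$, Proposition~\ref{upper} applies to $D_3$ with $h=\tau$ when $t$ is close to $T$. Hence $\N\le C/\tau$ on $D_0\cup D_1\cup D_2$ for such $t$. Proposition~\ref{nondeg} in $D_0$ and (\ref{chain}) then give $\N\ge1/(16\tau)$ on $D_1$ for $t$ close to $T$.

Let $\tau_j\to0$ be arbitrary, and set
$$u_j(x,s)=\tau_j^\alpha u(x,T+\tau_js),\qquad v_j(x,s)=\tau_j^\beta v(x,T+\tau_js).$$
Lemma~\ref{ode} applies in $D_1$, with $\eps_j=d_1\tau_j^a$ and $\eps_j'=d_2\tau_j^b$. The lower bound on $\N$ gives $(\zeta-s)^{-1}\ge1/(16|s|)$ a.e., for each $s<0$. Letting $s\to0$, we find $\zeta=0$ a.e. Since the sequence $\tau_j$ was arbitrary, $\tau^\alpha u\to A_1$ and $\tau^\beta v\to A_2$ in $L^1(D_1)$ as $t\to T$. By (\ref{chain}), the proposition holds with $D=D_2$.
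\end{proof}

\section{Localization in the critical case: proof of Theorem~\ref{T1}(ii)}

Here $a=0\le b\le1$.

\step{1}{A sharp upper bound far from the origin} We claim that, for each $\eps>0$, there exist $R_\eps,\tau_\eps>0$ such that
\begin{equation}\label{sharp}
\N(x,t)\le(1+\eps)/\tau\quad\hbox{for }|x|\ge R_\eps,\ \tau\le\tau_\eps.
\end{equation}
By Proposition~\ref{upper} and Lemma~\ref{basic}(ii), we know that $\N\le C/\tau$ for $|x|\ge L_1+2R_0$ and $\tau\le1$. If (\ref{sharp}) fails, there are $x_j$ and $\tau_j\to0$ with $\rho_j=|x_j|\to\infty$ and $\tau_j\N(x_j,T-\tau_j)>1+\eps$. Set
$$u_j(y,s)=\tau_j^\alpha u(\rho_jy,T+\tau_js),\qquad v_j(y,s)=\tau_j^\beta v(\rho_jy,T+\tau_js).$$
For large $j$, Lemma~\ref{ode} applies with
$$D=B_{1/8}(e_1/2),\qquad \Gamma=\{y;\ y_1>|y|/2\},\qquad \eps_j=d_1\rho_j^{-2},\qquad \eps_j'=d_2\tau_j^b\rho_j^{-2}.$$
By Lemma~\ref{basic}(ii), we have $\tau_j\N(\rho_jy,T-\tau_j)>1+\eps$ for $y\in D$ and large $j$. Taking $s=-1$, we get $(\zeta+1)^{-1}\ge1+\eps$ a.e., which is absurd.

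\step{2}{A barrier in a half-space} Let $|e|=1$, $0<\eps\le1$ and $L,\Lambda,R>0$. For $x\cdot e\ge R$ and $\tau\le1/\Lambda$, put
$$G=\Bigl(1-\frac{(x\cdot e-R)^2}{L^2}\Bigr)_+,\qquad \Theta=\frac{(1+\eps)G^4}{\tau}+2-\Lambda\tau,\qquad \kappa=(1+\eps)^2.$$
We show that (\ref{form}) is a supersolution for suitable $L,\eps,\Lambda$, independent of $R$ and $e$.

Let $C_*=48+64\max(\alpha m,\beta k)$. Where $G>0$, we have $|\nabla G|^2=4(1-G)/L^2$ and $\Delta G=-2/L^2$. It follows that, for $\gamma\in\{\alpha m,\beta k\}$,
$$\Delta\Theta+(\gamma-1)\frac{|\nabla\Theta|^2}{\Theta}\le\frac{1+\eps}{L^2\tau}\,Q,\qquad Q:=C_*G^2(1-G)-8G^3.$$
The function $\theta=\tau\Theta$ satisfies $\max(G^4,\tau)\le\theta\le(1+\eps)G^4+2\tau$. Hence
$$\theta^2\le(1+\eps)^3G^8+C_\eps\tau^2,\qquad \theta G^2\le3G^4+\tau^2,$$
and, using $\theta^{1-b}\tau^b\le\theta$,
$$\theta Q\le3C_*G^4(1-G)-8G^7+C_*\tau^2,\qquad \theta^{1-b}\tau^bQ\le3C_*G^4(1-G)+C_*\tau^2.$$
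Also $\tau^2\Theta_t=(1+\eps)G^4+\Lambda\tau^2$. Substituting in (\ref{P12}), we find
\begin{align*}
\tau^2\mathcal P_1&\ge(1+\eps)G^4\Bigl[1-(1+\eps)^{2p+2}G^4-\frac{3C_*\delta_1}{L^2}(1-G)+\frac{8\delta_1}{L^2}G^3\Bigr]+(\Lambda-C')\tau^2,\\
\tau^2\mathcal P_2&\ge(1+\eps)G^4\Bigl[1-G^4-\frac{3C_*4^{k-1}\delta_2}{L^2}(1-G)\Bigr]+(\Lambda-C')\tau^2,
\end{align*}
where $C'$ depends on $\eps$ and $L$ but not on $\Lambda$. Choose, in this order, $L$, $\eps$ and $\Lambda$ such that
$$L^2=3C_*\max(\delta_1,4^{k-1}\delta_2),\qquad (1+\eps)^{2p+2}\le1+8\delta_1L^{-2},\qquad \Lambda>C'.$$
Since $1-G^4\ge1-G$ and $G^3\ge G^4$, both brackets are nonnegative. Thus $\mathcal P_1,\mathcal P_2\ge0$.

\step{3}{Conclusion} Fix $t_1\in(0,T)$ with $T-t_1\le\min(1,\tau_\eps,1/\Lambda)$. By Lemma~\ref{basic}(iii), we may choose $R\ge R_\eps$ so large that $\N\le1$ for $|x|\ge R$ and $t\le t_1$. By this and (\ref{sharp}), we have $\N\le\Theta$ on the parabolic boundary of $\{x\cdot e>R\}\times(t_1,T)$. Hence $u\le\overline u$ and $v\le\overline v$ in that set. Since $\Theta\le2$ for $x\cdot e\ge R+L$ and $e$ is arbitrary, blow-up is localized. \qed

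\section{Regional and global blow-up: proof of Theorem~\ref{T2}}

Note that $m\ge r>1$. By (\ref{alt}) and Theorem~\ref{T1}(ii), it suffices to prove the following: if blow-up is localized, then $m=r$ and $\B$ has nonempty interior. So we fix $R,M\ge1$ such that $u,v<M$ for $t=0$ and for $|x|\ge R$. We set
$$P=\frac{pq}{m},\qquad E(t)=\int_0^t\!\!\int_{B_R}v^p\,dx\,ds.$$
Two known results will be needed.

\smallskip
\emph{The Aronson--Caffarelli inequality} \cite{AC}. If $w\ge0$ is a continuous weak solution of $w_t=d_1\Delta w^m$ on $\R^n\times[0,h]$, with $m>1$, then for all $x_0\in\R^n$ and $\rho>0$,
\begin{equation}\label{AC}
\int_{B_\rho(x_0)}w(x,0)\,dx\le C\Bigl(\rho^{n+\frac2{m-1}}h^{-\frac1{m-1}}+h^{\frac n2}w(x_0,h)^{1+\frac{n(m-1)}2}\Bigr),
\end{equation}
where $C=C(n,m,d_1)$.

\smallskip
\emph{Comparison of concentrations} \cite{V1,V2,AB}. Let $\Phi$ be smooth on $[0,\infty)$, with $\Phi(0)=0$ and $\Phi'>0$. Let $w,W$ solve
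$$w_t-\Delta\Phi(w)=f,\qquad W_t-\Delta\Phi(W)=F$$
in $B_R\times(0,t)$, with zero initial and boundary values and bounded $f,F\ge0$. Suppose that, at each time, $F$ is radially nonincreasing and $\int_{B_\rho}f^*\le\int_{B_\rho}F$ for all $\rho\le R$, where $f^*$ is the symmetric decreasing rearrangement. Then $\|w(t)\|_j\le\|W(t)\|_j$ for $1\le j\le\infty$.

\step{1}{Upper bound for $E$} Test the first equation with a cut-off function equal to $1$ on $B_R$. This gives $E(t)\le C+\int_{B_R}u(x,t)\,dx$. The solution of $w_t=d_1\Delta w^m$ starting from $u(\cdot,t)$ stays below $u$. Applying (\ref{AC}) to it with $h=\tau/2$, we get
$$\limsup_{t\to T}\,\tau^{\frac1{m-1}}\int_{B_\rho(x_0)}u(x,t)\,dx\le C\rho^{n+\frac2{m-1}}\qquad\hbox{for all }x_0\notin\B,\ \rho>0.$$
A single such ball covers $B_R$ if $\rho$ is large. If $\B$ has empty interior then, for every $\rho\in(0,1)$, we can cover $B_R$ by at most $C\rho^{-n}$ such balls. Consequently,
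\begin{equation}\label{Eup}
\limsup_{t\to T}\,\tau^{\frac1{m-1}}E(t)\ \hbox{ is finite, and it is zero if $\B$ has empty interior.}
\end{equation}

\step{2}{Estimates of $u$ in terms of $v$} For $j\in\{p,\infty\}$, let $y_j(t)=\|(v(t)-M)_+\|_j$, and put
$$Y(t)=1+\max_{[0,t]}y_p,\qquad V(t)=1+\max_{[0,t]}y_\infty.$$
Then $Y\le CV$. The usual $L^j$ estimate for the second equation reads
\begin{equation}\label{yj}
y_j(t)\le y_j(s)+\int_s^t\|u^q(s')\|_{L^j(B_R)}\,ds',\qquad 0\le s\le t<T.
\end{equation}
We claim that, if $1<\nu<\infty$ and $(n-2)\nu<n$, then
\begin{equation}\label{sym}
\|u^m(t)\|_{L^\nu(B_R)}\le CY(t)^p,\qquad \|u^m(t)\|_\infty\le CY(t)^{p-p/\nu}V(t)^{p/\nu}.
\end{equation}
Fix $t$, and let $M_1,M_\infty$ be the suprema over $[0,t]$ of the norms of $f=v^p$ in $L^1(B_R)$ and $L^\infty(B_R)$. Thus $M_1\le CY(t)^p$ and $M_\infty\le CV(t)^p$. Apply the comparison of concentrations with
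$$\Phi(w)=d_1\bigl((M+w)^m-M^m\bigr),\qquad F=M_\infty\chi_{B_\ell},\qquad M_\infty|B_\ell|=M_1.$$
By the comparison principle, $u\le M+w$ and $\Phi(W)\le g$, where $-\Delta g=F$ in $B_R$ and $g=0$ on $\partial B_R$. Hence $\|u^m(t)\|_{L^j(B_R)}\le C(1+\|g\|_j)$ for $1\le j\le\infty$. The Green function of $B_R$ is bounded in $L^\nu$, uniformly with respect to its pole. So $\|g\|_\nu\le CM_1$ and $\|g\|_\infty\le CM_1^{1-1/\nu}M_\infty^{1/\nu}$, which proves (\ref{sym}).

Let $U=\sup_{[0,t]}\|u\|_\infty$. On $B_R\times[0,t]$, we compare $v$ with the stationary supersolution
$$\Bigl(M^k+\frac{U^q(R^2-|x|^2)}{2nd_2}\Bigr)^{1/k}.$$
Together with (\ref{yj}) and (\ref{sym}), this yields
\begin{gather}
V^k\le CY^{P-P/\nu}V^{P/\nu}\le CV^P,\label{V1}\\
V(t)\le V(s)+C\int_s^tY^{P-P/\nu}V^{P/\nu}\le V(s)+C\int_s^tV^P.\label{V2}
\end{gather}
By (\ref{sym}), $V$ is unbounded, since otherwise $u$ and $v$ would both be bounded. So (\ref{V1}) gives $P\ge k$, and (\ref{V2}) gives
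\begin{equation}\label{Vlow}
P>1\qquad\hbox{and}\qquad V(t)\ge c\tau^{-1/(P-1)}.
\end{equation}

\step{3}{A closed inequality for $Y$} We claim that
\begin{equation}\label{claim}
\lim_{t\to T}Y(t)=\infty\qquad\hbox{and}\qquad \|u^q(t)\|_{L^p(B_R)}\le CY(t)^P.
\end{equation}
In case (a), we can take $\nu>P$. Then $\|u^q\|_{L^p(B_R)}=\|u^m\|_{L^P(B_R)}^{q/m}\le CY^P$ by (\ref{sym}). If $Y$ were bounded, then $V$ would be bounded by (\ref{V2}), because $P/\nu<1$.

In the other two cases we show that $V\le CY$, which implies (\ref{claim}) by (\ref{sym}). In case (b) we must have $P=k$, and $V\le CY$ follows from (\ref{V1}).

In case (c), we have $V\le C\tau^{-\beta}$. The assumption $m\ge r$ is equivalent to $1/(P-1)\ge\beta$. So (\ref{Vlow}) forces $\beta=1/(P-1)$ and $c\tau^{-\beta}\le V\le C\tau^{-\beta}$. For $t$ close to $T$, take $s=T-\Lambda\tau$, with a fixed $\Lambda$ so large that $V(s)\le V(t)/2$. By (\ref{V2}) and $\tau\le CV^{1-P}$, we get at time $t$
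$$V\le C\tau Y^{P-P/\nu}V^{P/\nu}\le CV\,(Y/V)^{P-P/\nu}.$$
Hence $V\le CY$ again.

\step{4}{Lower bound for $E$ and conclusion} By (\ref{yj}) and (\ref{claim}),
\begin{equation}\label{yp}
y_p(t)\le y_p(s)+C_3\int_s^tY^P,\qquad 0\le s\le t<T.
\end{equation}
The same inequality then holds with $Y$ in place of $y_p$. Since $Y\to\infty$, it follows that $Y(t)\ge c\tau^{-1/(P-1)}$.

Let $t$ be such that $Y(t)\ge4$, and choose $t'\le t$ with $y_p(t')=Y(t)-1$. Put $h=Y(t)^{1-P}/(4C_3)$. By (\ref{yp}), we have $y_p(s)\ge Y(t)/2$ for all $s\ge0$ in $[t'-h,t']$. As $y_p(0)=0$, this forces $t'>h$. Therefore
$$E(t)\ge h\,(Y(t)/2)^p=cY(t)^{p+1-P}.$$
Now $m\ge r$ is equivalent to
\begin{equation}\label{expo}
\frac{p+1-P}{P-1}\ge\frac1{m-1},
\end{equation}
with equality if and only if $m=r$. In particular $p+1-P>0$, and so $E(t)\ge c\tau^{-(p+1-P)/(P-1)}$ near $T$. Comparing with (\ref{Eup}), we conclude that (\ref{expo}) is an equality and that $\B$ has nonempty interior. \qed

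\section{Single-point blow-up in high dimensions: proof of Theorem~\ref{T3}}

We keep the notation $P=pq/m$ and $z=|x|^2/(2n)$. By assumption, $a<0$ and $P>k$. Also $k<pq/r=q(p+1)/(q+1)$, which means that $b>0$. The solution is radially nonincreasing by Lemma~\ref{basic}(i). We only consider times $t\ge t_1:=\max(0,T-1)$.

\step{1}{An upper bound independent of the dimension} Let
$$\gamma_0=\max\Bigl(\frac\beta b,\ \frac{1+q/m}{P-k}\Bigr).$$
We claim that there is $C_0\ge1$, depending only on $m,k,p,q,d_1,d_2$, such that at each point with $x\ne0$ at least one of the following holds:
\begin{align}
&v\le C_0\tau^{-\beta},\label{ua}\\
&v\le C_0(z^{q/m}\tau)^{-1/(P-1)},\label{ub}\\
&z\le1\ \hbox{ and }\ v\le C_0z^{-\gamma_0}.\label{uc}
\end{align}
The proof is an iteration of De Giorgi type, in which no constant depends on $n$. Fix $(x,t)$, put $Z=z(x)$, and assume that $\lambda=v(x,t)>0$. Set
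$$h=\min\{\tau/2,\ c_0Z\lambda^{1-k}\},\qquad \mu=\min\{\lambda^ph,(\lambda^pZ)^{1/m}\},\qquad \Lambda=\mu^qh/\lambda.$$
For $j\ge0$, let
$$Q_j=\omega_{(1+2^{-j})Z/4}\times[t+(1-2^{-j})h/2,\ t+h],\qquad X_j=\mu^{-1}\inf_{Q_j}u,\qquad Y_j=\lambda^{-1}\inf_{Q_j}v.$$
By Lemma~\ref{scalar}(ii), $Y_j\ge1/4$. We apply Lemma~\ref{scalar}(i) in $Q_j$ with $\theta=2^{-j-2}$, and note that $\mu^qZ\lambda^{-k}\ge\Lambda$. This gives
$$X_{j+1}\ge c4^{-j}\min\{Y_j^p,Y_j^{p/m}\},\qquad Y_{j+1}\ge c4^{-j}\min\{\Lambda X_j^q,(\Lambda X_j^q)^{1/k}\}.$$
If $\Lambda\ge1$, we deduce that
$$Y_{j+2}\ge c\,4^{-(q+1)j}\Lambda^{1/k}Y_j^{\vartheta},\qquad \vartheta=P/k>1.$$
Define $\Xi>1$ by $\Xi^{\vartheta-1}=16^{q+1}$. If $\Lambda$ exceeds a certain constant, induction gives $Y_{2i}\ge \Xi^i/4$ for all $i$. This is impossible, as $v(0,t+h)$ is finite. Hence
$$\Lambda=\min\{\lambda^{pq-1}h^{q+1},\ \lambda^{P-1}Z^{q/m}h\}\le C.$$
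If $h=\tau/2$, this gives (\ref{ua}) or (\ref{ub}). Otherwise it gives $\lambda\le CZ^{-\beta/b}$ or $\lambda\le CZ^{-(1+q/m)/(P-k)}$. We then have (\ref{uc}) if $Z\le1$, and (\ref{ua}) if $Z\ge1$.

\step{2}{Choice of parameters} For $\eps>0$, define $\eta(\eps)>0$ by
$$q\,\eta(\eps)^{p-1/q}=(1+\eps)\eps^{1/q}.$$
Let $\eps_2=1/(2P)$, and fix $\eps_1\ge1$ with $\eta(\eps_1)\ge C_0$. Next fix $\gamma$ so large that
\begin{equation}\label{gam}
\gamma|a|>\eps_1,\quad \frac{\gamma m}{q}\ge p\gamma_0,\quad \frac{d_1\gamma m}{2q}\,\eps_2^{m/q}\ge C_0^p,\quad \gamma_1:=\frac{q(p\gamma-1)}{m}>\frac1p.
\end{equation}
None of these numbers depends on $n$. For $\sigma>0$ and $n\ge4(\sigma+1)$, we have
\begin{equation}\label{lap}
-\Delta z^{-\sigma}=\sigma\Bigl(1-\frac{2(\sigma+1)}n\Bigr)z^{-\sigma-1}\ge\frac\sigma2z^{-\sigma-1},\qquad x\ne0.
\end{equation}
We choose $n_0$ so that, for $n\ge n_0$, (\ref{lap}) holds for all
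$$\sigma\in\{k\gamma,\ \gamma m/q,\ p\gamma-1,\ k\gamma_1,\ p\gamma_1-1\}.$$

Each barrier below is a negative power of $z$, times a positive nondecreasing function of $t$ and a positive power of a large constant $M\ge1$. By Lemma~\ref{basic}(iii), it lies strictly above the solution at the starting time if $M$ is large. Moreover, a first contact before $T$ can only occur at a finite point $x\ne0$, where (\ref{touch}) applies.

\step{3}{Improvement of the rate} For $\eps\in\{\eps_1,\eps_2\}$, let
$$\overline v=M\tau^{-\eps}z^{-\gamma},\qquad \overline u=(\eps\overline v/\tau)^{1/q}.$$
By (\ref{lap}), we have $\overline v_t-d_2\Delta\overline v^k>\overline u^q$ and $\overline u_t-d_1\Delta\overline u^m\ge I_1+I_2$, where
$$I_1=\eta(\eps)^{p-1/q}\,\tau^{-1-1/q}\,\overline v^{1/q}>0,\qquad I_2=\frac{d_1\gamma m}{2qz}\Bigl(\frac{\eps\overline v}{\tau}\Bigr)^{m/q}>0.$$
Consider a point where $v\le\overline v$. Using (\ref{gam}), we have the following.
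\begin{itemize}
\item If $v\le\eta(\eps)\tau^{-\beta}$, then $v^p\le\overline v^{1/q}v^{p-1/q}\le I_1$.
\item If (\ref{ub}) holds, then $v^p\le\overline v^{m/q}v^{p-m/q}\le C_0^p\,\overline v^{m/q}z^{-1}\tau^{-m/q}\le I_2$.
\item If (\ref{uc}) holds, then $v^p\le C_0^pz^{-p\gamma_0}\le C_0^pz^{-1-\gamma m/q}\le I_2$.
\end{itemize}
Hence no first contact can occur on a time interval where, at each point, one of these three conditions is satisfied.

For $\eps=\eps_1$, this is the case on $[t_1,T)$ by Step~1. We obtain $v\le M_1\tau^{-\eps_1}z^{-\gamma}$ for some $M_1$.

Now let $\eps=\eps_2$. Where $z\le\tau^a$, (\ref{ua}) implies (\ref{ub}), because $1+aq/m=\beta(P-1)$. Where $z\ge\tau^a$, the bound just proved gives $v\le M_1\tau^{\gamma|a|-\eps_1}\le M_1$. This is at most $\eta(\eps_2)\tau^{-\beta}$ for $t\ge t_2$, provided $t_2$ is close to $T$. Starting the comparison at $t_2$, we get
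$$v\le C\tau^{-\eps_2}z^{-\gamma},\qquad t_2\le t<T.$$

\step{4}{Conclusion} We finish with three scalar comparisons on $[t_2,T)$, each based on (\ref{touch}) and (\ref{lap}) with $M$ large. First, since $v^p\le C\tau^{-p\eps_2}z^{-p\gamma}$, we have
$$u^m\le M\tau^{-p\eps_2}z^{1-p\gamma}.$$
Thus $u^q\le C\tau^{-1/2}z^{-\gamma_1}$, which gives
$$v\le M(2-\tau^{1/2})z^{-\gamma_1}.$$
Finally $v^p\le Cz^{-p\gamma_1}$, whence $u^m\le Mz^{1-p\gamma_1}$. So $u$ and $v$ are bounded away from the origin, and $\B=\{0\}$. \qed

\end{document}
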